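\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\title{The boundary conditions that imply cusp bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rand and S\'aez considered generic 2-parameter families of flows with an S or Z shaped curve of restpoints over the boundary of the parameter disc, and concluded that the disc contains a cusp or a fold-Hopf bifurcation. We show that the number of cusps is always odd, and we solve the problem for arbitrary boundary values. If the restpoints over the boundary form $b$ closed curves with $2m$ folds, then the number of cusps is congruent to $1+b+m$ modulo 2. In phase dimension at least two this is the only constraint: any list of cusps with the right parity occurs, with any prescribed stability types. A cusp involving two attractors need not exist, but hysteresis on the boundary forces one if there are always one or two attracting restpoints. With $k\ge3$ parameters the boundary bifurcation diagram determines the parity of the number of $A_k$ points. Parity is the only constraint on this number in every phase dimension at least two if and only if $k\not\equiv1\pmod 4$.
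\end{abstract}

Bistability is usually detected by varying one parameter and finding an S or Z shaped curve of restpoints. Suppose that such a curve is seen along the boundary of a two-dimensional parameter domain $P$, and that nothing else happens there. In applications of catastrophe theory it is common to infer that $P$ contains a cusp \cite{Zeeman,Poston}. The inference was disputed in \cite{ZS}, and Stewart \cite{Stewart} justified it for gradient systems with one state variable.

The strongest result that we know for flows in higher dimensions is due to Rand and S\'aez \cite{RS}. They assume that the two folds are opposed, in a sense defined using centre manifolds, and that the non-wandering set consists of finitely many restpoints and periodic orbits. Their conclusion is that $P$ contains a fold-Hopf point or else an odd number of cusps on the edge of a certain sheet of saddles. A different topological test, which works on a computed patch of the surface of restpoints, is given in \cite{LP}.

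Three questions remain. Can a fold-Hopf point take the place of the cusp? Which other boundary conditions force cusps, and how many? Must there be a cusp of the kind wanted in applications, where two attractors merge? Theorems 1--3 answer these questions. Theorem 4 treats swallowtails, butterflies and the other cuspoids.

Several of our tools come from the topology of smooth maps. The congruence in Theorem 1 can also be deduced from the formula of Quine \cite{Quine} and Fukuda and Ishikawa \cite{FI} for maps between oriented surfaces. We give a direct proof because it adapts to attractors. The converse, Theorem 2, rests on finding the fundamental group of a space of vector fields. For one state variable this computation is essentially Arnold's \cite{Arnold,Vassiliev}. For gradient systems it belongs to the theory of generalised Morse functions \cite{Cerf,Igusa,EM}, where much more is known. Our argument does not use these results and covers general vector fields. Theorem 4 uses Thom polynomials \cite{Thom,HK,BH}, for which a relative theory has been developed by Tanabe \cite{Tanabe}. It also uses incidence relations of the kind introduced by Vassiliev and computed in low codimension in \cite{Ohmoto,FR}.

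The reason for the parity is simple. Keep the restpoints in a list as the parameter moves, adding them at the end when they are born and removing them from the end when they die. On a circuit round a cusp, the restpoint that survives is not the one that was there at the start, so the list must undergo an odd permutation. The same happens along an S or Z curve. At every other codimension 2 point, fold-Hopf points included, the permutation is even.

\section{Main results}

The phase space $M$ is the closed unit ball in $\R^n$, and $P$ is a closed disc in $\R^2$. A \emph{family} is a $C^\infty$ map $X(x,\theta)=X_\theta(x)$ such that each vector field $X_\theta$ points strictly inwards along $\partial M$. It is \emph{gradient} if $X_\theta=-\nabla f_\theta$. As in \cite{RS}, the \emph{catastrophe manifold} is $\cM=X^{-1}(0)\subset M\times P$, and $\chi:\cM\to P$ is the projection. An $i$-saddle is a hyperbolic restpoint with $i$ unstable directions, and an \emph{attractor} is a $0$-saddle.

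We call a restpoint \emph{mild} if $D_xX$ is invertible, or if its left and right kernels are spanned by single vectors $p$ and $q$ and
\[
p^TD_x^2X(q,q)\neq0 .
\]
Folds, Hopf points, and generic Bogdanov-Takens and fold-Hopf points are mild. At a \emph{cusp} the only eigenvalue on the imaginary axis is a simple zero, and the flow on the centre manifold is $\dot y=\kappa y^3+O(y^4)$ with $\kappa\ne0$. The \emph{type} of the cusp is $(u,\sign\kappa)$, where $u$ is the number of eigenvalues with positive real part. There are $2n$ types. A cusp of type $(0,-)$ is called \emph{bistable}, since two attractors merge there with a 1-saddle.

A family is \emph{generic} if there is a finite set $\Lambda$ in the interior of $P$ with the following properties.
\begin{itemize}
\item[(G1)] If $\theta\notin\Lambda$ then $X_\theta$ has at most one non-hyperbolic restpoint. This is a transversally unfolded fold or Hopf point, and its bifurcation curve is transverse to $\partial P$.
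\item[(G2)] If $\theta\in\Lambda$ then $X_\theta$ has one or two non-hyperbolic restpoints. If there are two, each is as in (G1) and their bifurcation curves cross transversally. If there is one, it is a transversally unfolded cusp, or it is mild and $D_{(x,\theta)}X$ is onto there.
\end{itemize}
These are among the usual consequences of the transversality theorems \cite{GG,Kuz}, both for general and for gradient families. A \emph{generic loop} is a family over $\partial P$ with at most one non-hyperbolic restpoint at a time, this being a transversally unfolded fold or Hopf point. Any extension of a generic loop to $P$ can be made generic by a small perturbation that leaves the loop unchanged.

The restpoints of a generic loop form finitely many circles. Let $b$ be the number of circles and $2m$ the total number of folds on them. We say that the \emph{S/Z condition} holds if the restpoints over some arc of $\partial P$ form a single arc with two folds, consisting of 1-saddles between the folds and attractors beyond them, and there is no other bifurcation over $\partial P$. In this case $b=m=1$.

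\begin{theorem}\label{thm:parity}
The number $c$ of cusps of a generic family satisfies
\[
c\equiv 1+b+m \pmod 2 .
\]
Under the S/Z condition $c$ is odd, and so is the number of cusps in the connected component $\cM_0$ of $\cM$ that contains the S/Z curve.
\end{theorem}

\head{Notes.}
1. Fold-Hopf points are allowed, the folds are not assumed to be opposed, and nothing is assumed about periodic orbits or other recurrence.\enskip
2. If $b+m$ is even then every extension of the loop, generic or not, has a restpoint that is not mild. Otherwise a small generic perturbation would have no cusps.
\medskip

When $n=1$ there is a finer invariant. Let $t$ parameterise $\partial P$, and let $w$ be the sum of $\sign X_t$ over those folds of the loop at which $X_{xx}>0$.

\begin{theorem}\label{thm:converse}
Take a generic loop and a list of $N\ge0$ cusp types, with repetitions allowed. The loop extends to a generic family whose cusps are exactly those in the list if and only if
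\[
\begin{array}{ll}
N\equiv 1+b+m \pmod 2 &\quad\text{when } n\ge2,\\[2pt]
N\ge|w| \text{ and } N\equiv w \pmod 2 &\quad\text{when } n=1.
\end{array}
\]
If the loop is gradient, the family can be chosen to be gradient.
\end{theorem}

\head{Notes.}
1. For $n\ge2$, the boundary values force a cusp exactly when $b+m$ is even. They never force two cusps, and they say nothing about the type.

2. Theorems 1 and 2 of \cite{RS} place the cusps on the boundary of the component $\cM_S$ of 1-saddles that meets the S/Z curve, and Note 4 there asserts that one cusp is bistable. These refinements do not follow from the boundary condition. Take the gradient loop $(-x_1^3+\theta_0+\theta_1x_1,-x_2,\dots,-x_n)$ over a small circle, whose folds are opposed. By Theorem \ref{thm:converse} it has a gradient extension whose only cusp has type $(0,+)$, and so is not bistable. For $n\ge3$ it has another whose only cusp has type $(2,-)$. That cusp is not a limit of 1-saddles, and a gradient family has no fold-Hopf points. Both examples persist under perturbation. The argument in \cite{RS} identifies the centre direction on the boundary of $\cM_S$ with the limit of the unstable direction, which fails where a 1-saddle meets a 2-saddle. It also assumes along the way that each 1-saddle is linked to two attractors, and we do not claim this for our examples.
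\medskip

A bistable cusp can nevertheless be deduced from observations of the attractors alone. We say that there is \emph{hysteresis over $\partial P$} if the attractors over $\partial P$ form a single open arc that goes round $\partial P$ more than once and less than twice. Its ends may be folds or Hopf points, and there is no condition on the other restpoints. This is weaker than the S/Z condition. A \emph{double tipping point} is a parameter value with two non-hyperbolic restpoints, neither of which has an eigenvalue with positive real part. At such a point two different attractors are lost at once.

\begin{theorem}\label{thm:attractors}
If a generic family has hysteresis over $\partial P$, then the number of bistable cusps plus the number of double tipping points is odd. In particular, if $X_\theta$ has one or two attractors whenever all its restpoints are hyperbolic, then the number of bistable cusps is odd.
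\end{theorem}

A potential always has a minimum. So in the gradient case hysteresis implies a bistable cusp or an open set of parameters with at least three attractors.

Now let $P$ be a closed ball in $\R^k$, $k\ge3$, and consider general vector fields. The \emph{multiplicity} of a restpoint is the dimension of its local algebra, the quotient of the power series in $x$ by the components of $X_\theta$. The restpoint is an \emph{$A_k$ point} if this algebra is $\R[y]/(y^{k+1})$. Thus $A_3$ is the swallowtail and $A_4$ the butterfly. Among jets of a fixed high order the $A_k$ points form a semialgebraic submanifold $\Sigma$ of codimension $n+k$, and all jets in its closure $\overline\Sigma$ have multiplicity at least $k+1$. We call a $k$-parameter family \emph{generic} if $0$ is a regular value of $X$ and of $X|_{M\times\partial P}$, and if its jets meet $\overline\Sigma$ only in $\Sigma$, transversally, and at distinct interior parameter values.

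\begin{theorem}\label{thm:higher}
Let $k\ge3$.
\begin{itemize}
\item[(a)] Let $X$ and $X'$ be generic families, possibly with phase spaces of different dimensions. Suppose that $\chi'\circ h=\eta\circ\chi$ for some diffeomorphisms $h:\partial\cM\to\partial\cM'$ and $\eta:\partial P\to\partial P$. Then their numbers of $A_k$ points have the same parity.
\item[(b)] If $n\ge2$ and $k\not\equiv1\pmod4$, then every non-negative integer of that parity is the number of $A_k$ points of a generic family that agrees with $X$ over $\partial P$.
\item[(c)] If $n=2$ and $k\equiv1\pmod4$, then for each $N$ there is a generic family such that every generic family agreeing with it over $\partial P$ has at least $N$ points of type $A_k$.
\end{itemize}
\end{theorem}

\head{Notes.}
1. For example, if the boundary diagram is that of $\dot x=-x^5+\theta_3x^3+\theta_2x^2+\theta_1x+\theta_0$ over a small sphere, then there is an odd number of butterflies, whatever the phase dimension.\enskip
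2. We do not determine which numbers of the right parity occur when $k\equiv1\pmod 4$ and $n\ge3$.

\section{Proof of Theorems \ref{thm:parity}, \ref{thm:converse} and \ref{thm:attractors}}

\head{Preliminaries.}
Call $\theta$ \emph{ordinary} if all restpoints of $X_\theta$ are hyperbolic. Call a restpoint \emph{positive} or \emph{negative} according to the sign of $\det(-D_xX)$. Attractors are positive. By the Poincar\'e-Hopf theorem the number of restpoints at an ordinary $\theta$ is odd.

Lyapunov-Schmidt reduction gives the following local pictures in a generic family. Near a mild restpoint, $\chi$ is a diffeomorphism or a fold, and the two sheets of a fold have opposite signs. Near a cusp the restpoints are arranged like the roots of $y^3+\theta_1y+\theta_0$. When there are three, the outer two have one sign and the middle one has the other.

A \emph{signed list} of a finite set is an ordering of it together with a sign $\pm1$, subject to the rule that reordering multiplies the sign by that of the permutation. Every finite set, even an empty one, has exactly two signed lists.

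Let $E$ be a union of components of $\cM$. Over the ordinary parameters, the signed lists of the fibres of $E$ form a double cover. It continues across Hopf curves because the restpoints do. We continue it across a fold curve by appending the new pair to the list, with the positive restpoint first. Crossing in the other direction is the inverse operation. By (G1) this defines a double cover of $P\setminus\Lambda$. Its monodromy round $\partial P$ is the product of its monodromies round the points of $\Lambda$.

\begin{lemma}\label{lem:boundary}
Suppose that $\partial E$ consists of $b$ circles with $2m$ folds, and has $\nu$ points over some ordinary point of $\partial P$. Then the monodromy round $\partial P$ is $(-1)^{\nu+b+m}$.
\end{lemma}

\head{Proof.}
Cut $\partial P$ at that point to get an interval. Cut $\partial E$ at the $\nu$ points and at the folds. This leaves $\nu+2m$ strands, each positive or negative. As we move along the interval, $m$ pairs $(e_j^+,e_j^-)$ of strands are born and $m$ pairs $(d_j^+,d_j^-)$ die.

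Order the $\nu$ points and list the strands in two ways. The first list has the strands that start at these points, followed by the pairs $(e_j^+,e_j^-)$. The second has the strands that finish at these points, followed by the pairs $(d_j^+,d_j^-)$. Moving a pair through a list is an even permutation. So the monodromy is the sign of the permutation $\pi$ that sends each entry of the second list to the corresponding entry of the first. Since $\pi$ preserves the set of positive strands, it has the same sign as the permutation $\pi'$ that equals $\pi$ on positive strands and $\pi^{-1}$ on negative ones.

Orient $\partial E$ so that positive strands run forwards and negative ones backwards, and let $\rho$ send each strand to the next. It has $b$ cycles, so its sign is $(-1)^{\nu+2m-b}$. The permutations $\rho$ and $\pi'$ agree except that
\[
\rho(d_j^+)=d_j^-,\quad \rho(e_j^-)=e_j^+,\qquad
\pi'(d_j^+)=e_j^+,\quad \pi'(e_j^-)=d_j^- .
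\]
They therefore differ by $m$ transpositions.\qed

\head{Proof of Theorem \ref{thm:parity}.}
We compute the monodromy round a point of $\Lambda$. Restpoints that persist throughout a neighbourhood of it can be kept at the head of the list and ignored. A single fold of $\chi$ adds a pair and then removes it, which gives $+1$. Where two fold curves cross, two pairs change places, which also gives $+1$.

On a circuit round a cusp in $E$ we start with one restpoint $v$. A pair $\{v',z\}$ is born, where $z$ is the middle restpoint, and then $\{v,z\}$ dies. Since $v$ and $v'$ have the same sign, the list must be changed by transposing them before the pair is removed. This gives $-1$.

Hence the number of cusps in $E$ is congruent to $\nu+b+m$. For $E=\cM$ the number $\nu$ is odd. Under the S/Z condition $\partial\cM$ is connected, so the same count applies to $E=\cM_0$.\qed

\head{Meridians.}
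For Theorem \ref{thm:converse} let $\cV$ be the space of all inward vector fields on $M$, or the space of all inward gradient fields, with the $C^\infty$ topology. We treat both cases together. In the gradient case all cutting off and perturbing is done to the potentials. The space $\cV$ is convex.

Let $\cW\subset\cV$ consist of the fields whose restpoints are all mild. The 2-jets of restpoints that are not mild form a closed semialgebraic set of codimension $n+2$. So $\cW$ is open, and any path in $\cV$ with ends in $\cW$ can be pushed into $\cW$. The perturbation can be confined to a neighbourhood of the offending restpoints. In particular $\cW$ is connected.

Let $U_\theta(x)$ be the germ at $(x_0,0)$ of a transversal unfolding of a cusp, with $x_0$ in the interior of $M$. Using a bump function and a perturbation away from $x_0$, choose a family $Y_\theta\in\cV$ with this germ such that the other restpoints of $Y_0$ are mild. Then $Y_\theta\in\cW$ for small $\theta\ne0$. The \emph{meridian} $\mu(U)$ is the free homotopy class in $\cW$ of the restriction of $Y$ to a small positively oriented circle round $0$.

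\begin{lemma}\label{lem:meridian}
The meridian does not depend on $Y$. It is unchanged when $U$ and $x_0$ are deformed smoothly through transversal unfoldings of cusps.
\end{lemma}

\head{Proof.}
Let $U^s$, $0\le s\le1$, be a path of germs at points $x_s$, and let $Y^0,Y^1$ be families chosen for its ends. With a bump function $\beta_s$ equal to $1$ near $x_s$, put
\[
Y^s=\beta_sU^s+(1-\beta_s)\bigl((1-s)Y^0+sY^1\bigr).
\]
The restpoint $x_s$ of $Y_0^s$ is isolated, uniformly in $s$. A perturbation away from $x_s$, vanishing at $s=0,1$, makes all the other restpoints of the path $Y_0^s$ mild. By transversality and compactness there is $r>0$ such that $Y^s_\theta\in\cW$ for all $s$ and $0<|\theta|\le r$. This is the required homotopy.\qed

\begin{lemma}\label{lem:types}
Meridians of cusps of the same type agree up to reversal. If $n\ge2$, each meridian equals its reverse.
\end{lemma}

\head{Proof.}
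We deform $U$ to the model of its type,
\begin{equation}\label{eq:model}
(\pm x_1^3+\theta_0+\theta_1x_1,\ \pm x_2,\dots,\pm x_n),
\end{equation}
or to this model with $\theta_0$ replaced by $-\theta_0$.

Move the cusp to the origin. A path of linear changes of coordinates, orthogonal in the gradient case, brings the linear part to $\operatorname{diag}(0,L_+,L_-)$ with $L_+$ unstable and $L_-$ stable. In these coordinates the first component has no $x_1^2$ term, and $\kappa$ is its coefficient of $x_1^3$ plus a function of the 2-jet. Move the 3-jet of $U_0$ linearly to that of the model, correcting this coefficient so that $\kappa$ keeps its sign. The blocks $(1-s)L_\pm\pm sI$ stay hyperbolic, so we have a path of cusp jets.

Transversality says that the jets of $\partial_{\theta_0}U$ and $\partial_{\theta_1}U$ give a basis of a two-dimensional quotient space, which depends smoothly on the cusp jet. So these jets can be carried along the path. At its end the admissible pairs of jets form two components, exchanged by reflecting $\theta_0$. Finally, two germs that share all these jets are joined by a straight line. The first claim now follows from Lemma \ref{lem:meridian}.

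If $n\ge2$, rotate the $(x_1,x_2)$-plane through the angle $\pi$. This deforms (\ref{eq:model}) into the same family with $\theta_0$ replaced by $-\theta_0$.\qed

\begin{proposition}\label{prop:abelian}
The group $\pi_1(\cW)$ is abelian and is generated by the meridians.
\end{proposition}

\head{Proof.}
Take $X_*(x)=-x$ as base point, and let $S$ be the shell $\frac12<|x|<1$. For each type $\tau$ construct $Y$ so that $Y_\theta-X_*$ is supported in $S$. Join $X_*$ to a small circle of this family by a path in $\cW$ with the same property. This gives a based loop $\lambda^\tau$.

Any loop in $\cW$ is homotopic to a generic loop, which bounds a generic family because $\cV$ is convex. Removing small discs round the cusps and using Lemma \ref{lem:types}, we see that its class is a product of conjugates of the $[\lambda^\tau]^{\pm1}$. It is therefore enough to show that $[\lambda^\tau]$ is central.

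By Lemma \ref{lem:collar} in Appendix 1, any class is represented by a based loop $\gamma$ with $\gamma_t=X_*$ on $|x|\ge\frac12$. The field
\[
\gamma_t+\lambda^\tau_s-X_*
\]
equals $\gamma_t$ on $|x|\le\frac12$ and $\lambda_s^\tau$ on $|x|\ge\frac12$, and has no restpoint on $|x|=\frac12$. So it lies in $\cW$ for all $s$ and $t$. This torus shows that the two loops commute.\qed

From now on we identify free homotopy classes with elements of $\pi_1(\cW)$ and write the group additively.

\begin{lemma}\label{lem:sum}
\begin{itemize}
\item[(i)] Suppose that all restpoints of a family over $P$ are mild, apart from finitely many transversally unfolded cusps at distinct interior parameter values. Then the class of its boundary loop is the sum of their meridians.
\item[(ii)] A generic loop of class $\mu(U_1)+\dots+\mu(U_N)$ bounds a generic family with exactly $N$ cusps, whose types are those of the $U_i$.
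\item[(iii)] Let $U_{a,\theta}$ be a local family with an extra parameter $a$, such that $x=0$ is an isolated restpoint of $U_{0,0}$. Suppose that all restpoints are mild when $a=0$ and $\theta\ne0$. Suppose also that for $a\neq0$ the family is as in (i), with cusps tending to $(x,\theta)=(0,0)$ as $a\to0$. Then for small $a$ the sums of the meridians at $a$ and at $-a$ are equal.
\end{itemize}
\end{lemma}

\head{Proof.}
For (i), remove small discs round the cusps.

For (ii), take $N$ disjoint discs in the interior of $P$. On the $i$th put a copy of a family $Y$ for $U_i$, restricted to a small disc. The equality of classes means that the given boundary maps extend to a continuous map from the rest of $P$ to $\cW$. Since $\cW$ is open, we can smooth this extension with a partition of unity in $\theta$, and then make the family generic without changing the loop. A small perturbation preserves the transversally unfolded cusps and their types, and leaves all other restpoints mild.

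For (iii), extend $U$ to a family $Y_{a,\theta}$ in $\cV$ such that the other restpoints of $Y_{0,0}$ are mild. Fix a small $r>0$. For all sufficiently small $|a|$, the loop $Y_{a,\theta}$, $|\theta|=r$, lies in $\cW$. Its class is independent of $a$, and (i) applies.\qed

\begin{proposition}\label{prop:cyclic}
All meridians are equal up to sign. If $n\ge2$ they are all equal, and their common value $\mu$ satisfies $2\mu=0$.
\end{proposition}

\head{Proof.}
We apply Lemma \ref{lem:sum}(iii) to two gradient families. In each, the components that are not displayed are $\pm x_j$, with $u$ plus signs.

The first has first component
\begin{equation}\label{eq:swallow}
x_1^{k+2}+ax_1^k+\sum_{j<k}\theta_jx_1^j .
\end{equation}
Here $k=2$, but we shall need general $k$ later. This polynomial has a root $t$ of multiplicity at least $k+1$ only if it is $(x_1-t)^{k+1}(x_1+(k+1)t)$, and then $a=-\binom{k+2}{2}t^2$. So there is no such point for $a>0$, and there are two for $a<0$, at distinct values of $\theta$. They are transversally unfolded because $1,x_1,\dots,x_1^{k-1}$ span the polynomials modulo $(x_1-t)^k$. Their leading coefficients $(k+2)t$ have opposite signs. Hence the meridians of types $(u,+)$ and $(u,-)$ agree up to sign.

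The second, for $n\ge2$, is the hyperbolic umbilic
\[
(x_1^2+ax_2-\theta_0,\ \ x_2^2+ax_1-\theta_1).
\]
Its Jacobian is symmetric, and $q^TD^2X(q,q)=2(q_1^3+q_2^3)$. So a restpoint fails to be mild exactly when $(1,-1)$ is in the kernel. This means that $x_1=x_2=a/2$ and $\theta_0=\theta_1=3a^2/4$. Putting $x_{1,2}=a/2+v\pm y$ gives
\[
\dot v=2av+v^2+y^2-\eta_1,\qquad \dot y=2vy-\eta_0,
\]
where $\eta_0,\eta_1$ are affine coordinates on the parameter plane. For $a\ne0$ the reduced equation is $\dot y=-y^3/a+\eta_1y/a-\eta_0$ to leading order. There is thus one transversally unfolded cusp, of type $(u+1,-)$ if $a>0$ and $(u,+)$ if $a<0$.

These two relations link all $2n$ types, and Lemma \ref{lem:types} completes the proof.\qed

\head{Proof of Theorem \ref{thm:converse}.}
Let $n\ge2$. The condition is necessary by Theorem \ref{thm:parity}. Conversely, take any generic extension of the loop. By Theorem \ref{thm:parity}, Lemma \ref{lem:sum}(i) and Proposition \ref{prop:cyclic}, the class of the loop is $(1+b+m)\mu=N\mu$. This is the sum of $N$ meridians of the prescribed types, so Lemma \ref{lem:sum}(ii) gives the family.

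Let $n=1$. Given a loop in $\cW$, extend it over $P$ and take the Brouwer degree of
\[
(X,X_x,X_{xx}):M\times P\to\R^3 .
\]
This map has no zero on the boundary. By convexity its degree depends only on the class of the loop, and it defines a homomorphism $\pi_1(\cW)\to\mathbb Z$. A transversally unfolded cusp is a regular zero, so a meridian has degree $\pm1$. By Propositions \ref{prop:abelian} and \ref{prop:cyclic} the homomorphism is an isomorphism.

For a generic loop we find the degree by counting the boundary points that map to the positive third axis. These are the folds with $X_{xx}>0$, and at them $\partial(X,X_x)/\partial(x,t)=-X_tX_{xx}$. So the degree is $\pm w$. By reflecting a parameter, a cusp of either type can be given either degree. Lemma \ref{lem:sum} now shows that the list occurs exactly when $w$ is a sum of $N$ terms $\pm1$.\qed

\head{Proof of Theorem \ref{thm:attractors}.}
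Form a double cover of $P\setminus\Lambda$ from the signed lists of the attractors. On crossing a fold or Hopf curve at most one attractor appears, and we append it to the list. Disappearance is the inverse operation.

Start at a point of $\partial P$ with one attractor $v$ and go round $\partial P$. A second attractor $v'$ appears and then $v$ disappears. This requires one transposition, so the monodromy is $-1$. The same happens round a bistable cusp. Round a double tipping point, $v$ appears, $v'$ appears, $v$ disappears and $v'$ disappears, in that order. Again the monodromy is $-1$.

At any other point of $\Lambda$, the non-hyperbolic restpoints give rise to at most one attractor at each nearby parameter value. For a single mild restpoint this holds because the two sheets of a fold have opposite signs. A cusp of type $(0,+)$ gives at most one attractor, and a restpoint with an unstable direction gives none. This attractor, when present, stays at the end of the list, so the monodromy is $+1$. This proves the first statement.

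At the ordinary parameters near a double tipping point the number of attractors takes three consecutive values. If it is always one or two, there is no such point.\qed

\section{Proof of Theorem \ref{thm:higher}}

\head{Preliminaries.}
Two germs of families are \emph{equivalent} if
\[
U'_\theta(x)=A(x,\theta)\,U_{\psi(\theta)}(\varphi(x,\theta)),
\]
where $A$, $D_x\varphi$ and $D\psi$ are invertible. For single vector fields this is contact equivalence. The versality theorem \cite{Martinet} says that two unfoldings of contact equivalent germs are equivalent if they have the same number of parameters and are transverse to the contact class. In particular, a transversal $k$-parameter unfolding of an $A_k$ point is equivalent to
\begin{equation}\label{eq:Ak}
\Bigl(\pm x_1^{k+1}+\sum_{j<k}\theta_jx_1^j,\ x_2,\dots,x_n\Bigr).
\end{equation}
Call an equivalence \emph{proper} if $\det A\cdot\det D_x\varphi>0$. For one of the two signs in (\ref{eq:Ak}) the equivalence can be taken to be proper.

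Let $\cW_k$ be the open set of inward vector fields with no jet in $\overline\Sigma$. Since $k\ge3$, general position shows that it is connected and simply connected. Free homotopy classes of maps $S^{k-1}\to\cW_k$ therefore form the abelian group $\pi_{k-1}(\cW_k)$. We define the meridian of an unfolded $A_k$ point as before. Lemmas \ref{lem:meridian} and \ref{lem:sum} hold with the same proofs if we replace cusps by $A_k$ points and circles by spheres, omit the types, and read ``mild'' as ``with jet outside $\overline\Sigma$''.

\begin{lemma}\label{lem:proper}
Let $n\ge2$. If two transversal unfoldings of $A_k$ points are properly equivalent, then $\mu(U')=\sign(\det D\psi)\,\mu(U)$.
\end{lemma}

\head{Proof.}
Changing the signs of $x_2$ and of the second component leaves (\ref{eq:Ak}) unchanged. So $U$ has a self-equivalence with $\psi=\mathrm{id}$ in which $\det A$ and $\det D_x\varphi$ are both negative. Composing with this if necessary, we may assume that both are positive. Now deform $A$ to the identity, $\varphi$ to a translation, and $\psi$ to the identity or a reflection, and apply Lemma \ref{lem:meridian}.\qed

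\head{Proof of (a).}
We use the existence of Thom polynomials \cite{Thom,HK,BH} in the following form. Let $F:Q\to B$ be a smooth map of closed $k$-manifolds whose jets meet the closure of the $A_k$ stratum only in that stratum, and transversally. Then the number of $A_k$ points is, modulo 2, the value on $[Q]$ of a universal homogeneous polynomial of degree $k$ in the Stiefel-Whitney classes $w_i(Q)$ and $F^*w_j(B)$.

Reparameterise a thin collar of $\partial P$ so that both families are independent of the radial parameter near $\partial P$. They remain generic, with the same $A_k$ points. The maps $\chi$ and $\chi'$ now glue to a smooth map
\[
F:\ Q=\cM\cup_h\cM'\longrightarrow B=P\cup_\eta P .
\]
The local algebra of $\chi$ at $(x,\theta)$ is that of the restpoint $x$ of $X_\theta$. Membership of the $A_k$ stratum, or of its closure, depends only on the local algebra and not on the number of variables \cite{Mather}. By (\ref{eq:Ak}), $F$ has the stable Morin normal form at each $A_k$ point. So the quoted theorem applies, and it is enough to show that all monomials of degree $k$ in these classes vanish.

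The manifold $B$ is a topological sphere, so $w_j(B)=0$ for $j>0$. The manifolds $\cM$ and $\cM'$ are regular level sets in Euclidean space, so their tangent bundles are stably trivial. Thus each $w_i(Q)$ with $i>0$ vanishes on both pieces. The product of a class that vanishes on $\cM$ and a class that vanishes on $\cM'$ comes from $H^*(Q,\cM\cup\cM')=0$. This leaves only $w_k(Q)$. By Wu's formula it is zero for odd $k$. For even $k$ it is the square of the Wu class $v_{k/2}$, which is a polynomial in the $w_i(Q)$, so it is again zero. The two families together therefore have an even number of $A_k$ points.\qed

\head{Proof of (b).}
If $k$ is odd, the two forms (\ref{eq:Ak}) are properly equivalent: change the signs of $x_1$ and of the first component. If $k$ is even, they are distinguished by the index of the restpoint, which proper equivalence preserves. The two $A_k$ points of (\ref{eq:swallow}) then have opposite indices, and their meridians add up to zero. In either case Lemma \ref{lem:proper} shows that all meridians are $\pm\mu$ for a single class $\mu$. By Lemma \ref{lem:sum}(i) and (ii), it remains to prove that $2\mu=0$.

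Let $k\equiv3\pmod4$. In (\ref{eq:swallow}) change the signs of $x_1$, of the first component, and of the $\theta_j$ with $j$ even. This is a proper self-equivalence that exchanges the two $A_k$ points. It reverses $(k+1)/2$ parameters, which is an even number. So the two meridians are equal, and their sum is zero.

Let $k$ be even. Write $(x,y)$ for $(x_1,x_2)$ and consider the family with first two components
\[
xy-\theta_0,\qquad x^2+\theta_1x+y^{k-1}+ay^{k-2}+\sum_{j=2}^{k-1}\theta_jy^{j-2},
\]
and remaining components $x_3,\dots,x_n$. If $\theta_0=0$, the multiplicity of a restpoint is the sum of the orders of the second component along those coordinate axes that pass through it. This reaches $k+1$ only at the origin with $a=0$ and $\theta=0$. If $\theta_0\neq0$, we substitute $x=\theta_0/y$ and multiply by $y^2$ to get
\[
y^{k+1}+ay^k+\sum_{j=2}^{k-1}\theta_jy^j+\theta_0\theta_1y+\theta_0^2 .
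\]
This has a root of multiplicity $k+1$ only if it equals $(y+a/(k+1))^{k+1}$. As $k+1$ is odd, that happens for no $\theta$ when $a\le0$ and for two values of $\theta$ when $a>0$. These $A_k$ points are transversally unfolded, because the last $k$ coefficients are local coordinates on the parameter space. They are exchanged by changing the signs of $x$, $\theta_0$, $\theta_1$ and the first component. This is a proper self-equivalence with $\det D\psi=1$. Lemmas \ref{lem:sum}(iii) and \ref{lem:proper} give $2\mu=0$.\qed

\head{Proof of (c).}
Let $g(y,\theta)$ be a Lyapunov-Schmidt reduction at a transversally unfolded $A_k$ point. Give the point the sign of
\begin{equation}\label{eq:sign}
\partial_y^{k+1}g\cdot\det\bigl(\partial_{\theta_i}\partial_y^jg\bigr)_{0\le i,j<k}.
\end{equation}
An equivalence, or another choice of reduction, replaces $g$ by $\alpha(y,\theta)\,g(\xi(y,\theta),\psi(\theta))$ with $\alpha\ne0$ and $\xi_y\ne0$ \cite{GS}. Since $g$ and $g_y$ are $O(y^k)$ at $\theta=0$, this multiplies (\ref{eq:sign}) by
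\[
\alpha^{k+1}\,\xi_y^{\,k+1+k(k-1)/2}\,\det D\psi .
\]
Both exponents are even when $k\equiv1\pmod4$. So the sign depends only on the orientation of the parameter space.

We claim that the sum of the signs is determined by the boundary values. Join two generic families with the same boundary values by a path of families with these boundary values, in general position. By Lemma \ref{lem:plane} in Appendix 2, the closure of the set of $A_k$ points of this $(k+1)$-parameter family is a finite graph, possibly with some closed curves. Its edges project to immersed curves in $P\times[0,1]$ that avoid $\partial P\times[0,1]$. The sign (\ref{eq:sign}) coorients these curves, and hence orients them.

At an interior vertex the family is equivalent to one of the unfoldings in Lemma \ref{lem:plane}. It therefore has a self-equivalence that reverses the orientation of the parameter space. This preserves the coorientations, so it exchanges the incoming and outgoing edges. There are thus equally many of each, and the claim follows.

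Now take $N$ disjoint balls in the interior of $P$, and put on each a family with a single $A_k$ point of sign $+1$. The rest of $P$ retracts onto the boundary spheres of these balls joined by arcs. Since $\cW_k$ is connected, we can extend over it with values in $\cW_k$. After smoothing and perturbing we obtain a generic family whose signs add up to $N$. By the claim, any generic family with the same boundary values has at least $N$ points of type $A_k$.\qed

\section*{Appendix 1: Loops that are standard on a shell}

\begin{lemma}\label{lem:collar}
Every loop in $\cW$ based at $X_*=-x$ is homotopic, with fixed base point, to a loop of fields that equal $X_*$ on $|x|\ge\frac12$.
\end{lemma}

\head{Proof.}
Choose a collar of $\partial M$ on which all fields $\gamma_t$ of the loop have negative radial component. Let $\beta$ be a smooth non-decreasing function of $r=|x|$ that is $0$ outside the collar and $1$ near $\partial M$. For general fields use the homotopy $\gamma_t+s\beta(X_*-\gamma_t)$, $0\le s\le1$. The radial component stays negative in the collar, so the restpoints are unaffected.

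For gradient fields write $\gamma_t=-\nabla f_t$ with $f_t(0)=0$. Put $f_*=|x|^2/2$ and $K_t=\max_M(f_t-f_*)$, and use the potentials $f_t+s\beta(f_*+K_t-f_t)$. In the collar their radial derivative is
\[
(1-s\beta)\,\partial_rf_t+s\beta\,\partial_rf_*+s\beta'\,(f_*+K_t-f_t)>0 .
\]
The base point is fixed because $K_t=0$ there.

In both cases the fields now equal $-x$ near $\partial M$. Extend them by $-x$ to $\R^n$ and use the homotopy $s\gamma_t(x/s)$, with $s$ decreasing from $1$ to $\frac12$. This fixes $X_*$ and preserves both mildness and the property of being a gradient.\qed

\section*{Appendix 2: Restpoints of high multiplicity in the plane}

Let $n=2$ and $\ell=k+1\ge6$, and write $z=x+iy$. Consider the following unfoldings, each with $\ell$ real parameters:
\begin{align*}
&\Bigl(x^{\ell+1}+\sum_{j<\ell}\alpha_jx^j,\ \ y\Bigr);\\
&\Bigl(xy-\epsilon,\ \ x^r\pm y^s+\sum_{0\le j<r}\alpha_jx^j+\sum_{0<j<s}\beta_jy^j\Bigr),
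&& r+s=\ell,\quad r,s\ge2;\\
&\Bigl(|z|^2-\epsilon,\ \ \alpha_0+\operatorname{Re}\bigl(z^r+\sum_{0<j<r}\zeta_jz^j\bigr)\Bigr),
&& 2r=\ell,\quad \zeta_j\in\mathbb C .
\end{align*}
They are the standard miniversal unfoldings of the classes $A_\ell$, $I_{r,s}$, $II_{r,s}$ and $IV_r$ in Mather's classification \cite{Mather}. Each of these contact classes has codimension $\ell+2$ in the space of jets of planar vector fields.

\begin{lemma}\label{lem:plane}
In a $(k+1)$-parameter family in general position, a restpoint of multiplicity at least $\ell$ is either an $A_k$ point or one of finitely many points at which the family is equivalent to one of these unfoldings. If $k\equiv1\pmod4$, each of the unfoldings has a self-equivalence with $\det D\psi<0$.
\end{lemma}

\head{Proof.}
The space of states and parameters has dimension $\ell+2$. By transversality and the versality theorem, the first statement follows if all other jets of multiplicity at least $\ell$ lie in a semialgebraic set of codimension at least $\ell+3$. This is clear when the linear part has rank one. Suppose that it is zero, and work first over $\mathbb C$.

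We use a theorem of Iarrobino \cite{Iarrobino}. Consider the ideals of $\mathbb C[[x,y]]$ whose quotient has a given Hilbert function $T$. Let $\ell$ be their colength and $d$ the least order of their elements. Then they form an irreducible variety $Z_T$ with
\[
\dim Z_T=\ell-\sum_{j\ge d}\frac{e_j(e_j+1)}{2},\qquad
e_j=T_{j-1}-T_j\ge0,\qquad \sum_{j\ge d}e_j=d .
\]

The two components of our jet lie in some ideal of colength exactly $\ell$ with $d\ge2$, as a composition series shows. Lying in a fixed such ideal imposes $2\ell$ linear conditions. So the jets that arise from $Z_T$ form an irreducible constructible set $E_T$ of codimension at least $2\ell-\dim Z_T$. This is at least $\ell+3$ unless $T=(1,2,\dots,2,1,\dots,1)$. In that case it is $\ell+2$, and $T$ is the Hilbert function of $(xy,x^r+y^s)$ for some $r+s=\ell$. The contact class of this germ lies in $E_T$ and has codimension $\ell+2$. By irreducibility the rest of $E_T$ has codimension at least $\ell+3$. The same bounds hold for the real points of these sets.

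A real germ in the remaining complex classes has a real linear combination of its components with nondegenerate quadratic part. By the Morse lemma we can take this to be $xy$ or $|z|^2$. Reducing the other component modulo it and changing coordinates gives $x^r\pm y^s$ or $\operatorname{Re}z^r$. This proves the first statement.

Now let $\ell\equiv2\pmod4$. In the second unfolding with $r$ and $s$ even, one of them is divisible by 4, and by symmetry we may suppose that it is $r$. Change the signs of $x$ and of the first component. This reverses $\epsilon$ and the $r/2$ parameters $\alpha_j$ with $j$ odd, an odd number in all. In every other case replace $(x,y)$ by $(-x,-y)$, and change the sign of each component that is an odd function when the parameters vanish. This reverses exactly $\ell/2$ real parameters, which is again an odd number.\qed

\begin{thebibliography}{99}\small

\bibitem{Zeeman} E. C. Zeeman, \emph{Catastrophe Theory: Selected Papers 1972--1977}. Addison-Wesley, 1977.

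\bibitem{Poston} T. Poston, ``On deducing the presence of catastrophes,'' \emph{Math. Sci. Humaines}, vol. 64, 1978.

\bibitem{ZS} R. S. Zahler and H. J. Sussmann, ``Claims and accomplishments of applied catastrophe theory,'' \emph{Nature}, vol. 269, pp. 759--763, 1977.

\bibitem{Stewart} I. Stewart, ``Catastrophe theory and equations of state: conditions for a butterfly singularity,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol. 88, 1980.

\bibitem{RS} D. A. Rand and M. S\'aez, ``Bistable boundary conditions implying codimension 2 bifurcations,'' arXiv:2309.12246, version dated December 2024.

\bibitem{LP} J.-P. Lessard and A. Pugliese, ``Cusp bifurcations: numerical detection via two-parameter continuation and computer-assisted proofs of existence,'' arXiv:2404.00535.

\bibitem{Quine} J. R. Quine, ``A global theorem for singularities of maps between oriented 2-manifolds,'' \emph{Trans. Amer. Math. Soc.}, vol. 236, pp. 307--314, 1978.

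\bibitem{FI} T. Fukuda and G. Ishikawa, ``On the number of cusps of stable perturbations of a plane-to-plane singularity,'' \emph{Tokyo J. Math.}, vol. 10, pp. 375--384, 1987.

\bibitem{Arnold} V. I. Arnold, ``Spaces of functions with moderate singularities,'' \emph{Funct. Anal. Appl.}, vol. 23, pp. 169--177, 1989.

\bibitem{Vassiliev} V. A. Vassiliev, \emph{Complements of Discriminants of Smooth Maps: Topology and Applications}. Amer. Math. Soc., 1992.

\bibitem{Cerf} J. Cerf, ``La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie,'' \emph{Publ. Math. IH\'ES}, vol. 39, pp. 5--173, 1970.

\bibitem{Igusa} K. Igusa, ``Higher singularities of smooth functions are unnecessary,'' \emph{Ann. of Math.}, vol. 119, pp. 1--58, 1984.

\bibitem{EM} Y. Eliashberg and N. Mishachev, ``Wrinkling of smooth mappings II: wrinkling of embeddings and K. Igusa's theorem,'' \emph{Topology}, vol. 39, pp. 711--732, 2000.

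\bibitem{Thom} R. Thom, ``Les singularit\'es des applications diff\'erentiables,'' \emph{Ann. Inst. Fourier}, vol. 6, pp. 43--87, 1956.

\bibitem{HK} A. Haefliger and A. Kosi\'nski, ``Un th\'eor\`eme de Thom sur les singularit\'es des applications diff\'erentiables,'' \emph{S\'eminaire Henri Cartan}, vol. 9, exp. 8, 1956--57.

\bibitem{BH} A. Borel and A. Haefliger, ``La classe d'homologie fondamentale d'un espace analytique,'' \emph{Bull. Soc. Math. France}, vol. 89, pp. 461--513, 1961.

\bibitem{Tanabe} M. Tanabe, ``Thom polynomials relative to prescribed maps around the boundary,'' arXiv:2603.15010.

\bibitem{Ohmoto} T. Ohmoto, ``Vassiliev complex for contact classes of real smooth map-germs,'' \emph{Rep. Fac. Sci. Kagoshima Univ.}, vol. 27, pp. 1--12, 1994.

\bibitem{FR} L. M. Feh\'er and R. Rim\'anyi, ``Thom polynomials with integer coefficients,'' \emph{Illinois J. Math.}, vol. 46, pp. 1145--1158, 2002.

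\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}. Springer, 1973.

\bibitem{Kuz} Yu. A. Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed. Springer, 2004.

\bibitem{Martinet} J. Martinet, \emph{Singularities of Smooth Functions and Maps}. Cambridge University Press, 1982.

\bibitem{Mather} J. N. Mather, ``Stability of $C^\infty$ mappings,'' part IV, \emph{Publ. Math. IH\'ES}, vol. 37, pp. 223--248, 1969; part VI, \emph{Lecture Notes in Math.}, vol. 192, pp. 207--253, 1971.

\bibitem{GS} M. Golubitsky and D. G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory}, vol. I. Springer, 1985.

\bibitem{Iarrobino} A. Iarrobino, \emph{Punctual Hilbert Schemes}. Mem. Amer. Math. Soc., vol. 10, no. 188, 1977.

\end{thebibliography}

\end{document}
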